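\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\out}{\textup{Out}(F_r)}
\newcommand{\os}{\textup{CV}_r}
\newcommand{\ol}{\overline}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\from}{\colon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\LW}{LW}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\IW}{IW}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{$\out$ train track automata via least fixed points}
\author{Claude}
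\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Pfaff's theorems on fully singular and lone axis train track automata. The accompanying theorem on geodesics in Outer space fails as printed. We give a counterexample and prove it for every path whose folds can be performed in Outer space.
\end{abstract}

\maketitle

\section{Introduction}

Fix a free group $F_r$ of rank $r\geq 3$. A fully irreducible $\vphi\in\out$ is represented by a train track map \cite{BH92}, and factoring that map into Stallings folds \cite{Sta83} produces an axis for $\vphi$ in the Outer space $\os$ of \cite{CV86}. A train track automaton is a finite directed graph whose loops record such factorizations for the outer automorphisms with a given ideal Whitehead graph \cite{HM11}.

Following the special cases in \cite{Pfa12}, \cite{GP20}, and \cite{AHLP24}, Pfaff \cite{Pfa24} constructs an automaton $\mA(G)$ for the ``proper full fold (pff) decompositions'' of ``fully singular'' train track maps with ideal Whitehead graph $G$. We reprove the main results of that paper. The first, \cite[Theorems 11.3--11.5]{Pfa24}, is summarized here and stated in full in Theorems \ref{t:loops}, \ref{t:decomps}, and \ref{t:geodesic}.

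\begin{thmA}\leavevmode
\begin{itemize}
\item[(a.)] Each loop in $\mA(G)$ composes to a train track map. Under the conditions of \cite{Pfa24}, this map is a fully singular representative of a fully irreducible $\vphi$ with $\IW(\vphi)\cong G$.
\item[(b.)] Each pff decomposition of a fully singular representative of $\vphi$ is a loop in $\mA(\IW(\vphi))$.
\item[(c.)] Each path in $\mA(G)$, bi-infinite or not, whose folds can be performed with positive edge lengths traces out a geodesic in $\os$.
\end{itemize}
\end{thmA}

The hypothesis on lengths in (c.) is missing from the statement of \cite[Theorem 11.5]{Pfa24}, although the proof there begins by choosing such lengths. Without it the statement is false. Example \ref{e:nogeodesic} gives a bi-infinite path in an automaton whose simplices are not visited in order by any geodesic. This is the only hypothesis we add.

The second result, \cite[Theorems 10.4 and 10.6]{Pfa24}, concerns the ``lone axis'' outer automorphisms of \cite{MP16} and their automata $\mA_1(G)\subseteq\mA(G)$. The full statements are Theorems \ref{t:LAloops} and \ref{t:LAdecomps}.

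\begin{thmB}\leavevmode
\begin{itemize}
\item[(a.)] Each loop in $\mA_1(G)$ composes to a train track map. Under the conditions of \cite{Pfa24}, this map represents a lone axis $\vphi$ with $\IW(\vphi)\cong G$.
\item[(b.)] The fold decomposition of any train track representative of a lone axis $\vphi$ is partial-fold conjugate to a loop in $\mA_1(\IW(\vphi))$.
\end{itemize}
\end{thmB}

The proofs rest on one observation. All the transition rules of the automata are instances of
\[
f\cdot(P,T)=\bigl(Df(P),\ Df(T)\cup\tau(f)\bigr),
\]
where $P$ is a set of directions, $T$ is a set of turns, and $\tau(f)$ is the set of turns taken by $f$. This formula makes sense for any graph map and respects composition. The state that \cite{Pfa24} attaches to a train track map $g$ is the least fixed point of $g$. A loop provides some fixed point, which gives Theorem A(a.). Pushing the least fixed point around a decomposition brings it back to itself, so nothing can collapse on the way, which gives Theorem A(b.). For Theorem B we add one Euler characteristic count and two short folding arguments.

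This replaces the fold-by-fold analysis of \cite[Lemmas 5.1 and 8.1--8.6]{Pfa24}. We also have no need for rotationless powers, tripod folds, the uniqueness of the axis \cite[Theorem 4.7]{MP16}, or the special representatives of \cite[Corollary 3.8]{MP16} and \cite[Lemma 3.2]{AHLP24}. The proofs quote only Stallings' theorem, the invariance of the ideal Whitehead graph, and Propositions \ref{p:FIC} and \ref{p:noPNP}. Each of these is also used without proof in \cite{Pfa24}.

\subsection*{Related work}
The automata and the theorems are Pfaff's. For sequences of folds, the chain rule for taken turns is in \cite[Lemma 2.12]{KP18} and \cite[Lemma 5.1]{Pfa24}. Lemma \ref{l:fixed} applies two standard facts of order theory, namely Kleene iteration and the ``rolling rule'' (see \cite{Bac02}). States are described by a loop taking all their turns in \cite{GP20} and \cite{AHLP24}. Lemma \ref{l:count} adapts the count of illegal turns in \cite[Lemma 3.6]{MP16}, and Lemma \ref{l:pff} has a precursor for roses in \cite[Proposition 3.3]{Pfa12}. Certifying a geodesic by a loop that is never folded is standard \cite{FM11,AKP15} and is also the method of \cite{Pfa24}. Our compatible lengths are the positive length measures of \cite{NPR14}.

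\section{Background}

Graphs are finite, connected, and of rank $r$, apart from the Whitehead graphs and purple graphs defined below.

\subsection{Graph maps \& turns}

A \emph{direction} at a vertex $v$ of $\G$ is an oriented edge starting at $v$. We write $\mD\G$ for the set of all directions and $\ol a$ for the reverse of $a$. A \emph{turn} is an unordered pair $\{a,b\}$ of directions at one vertex, and is \emph{degenerate} if $a=b$. An edge path \emph{takes} the turn $\{\ol a,b\}$ whenever it has $ab$ as a subpath. A \emph{circuit} is a closed edge path, read cyclically. For a path or circuit $\gamma$, let $\tau(\gamma)$ be the set of turns it takes. If none is degenerate, then $\gamma$ is \emph{tight}.

A \emph{graph map} $f\from\G\to\G'$ is a surjective map sending vertices to vertices and edges to nontrivial edge paths. We never tighten images or compositions. Let $Df(a)$ be the first edge of $f(a)$, and let $\tau(f)=\bigcup_e\tau(f(e))$. A turn of $f(\gamma)$ occurs either inside the image of an edge or between the images of two consecutive edges. So
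\begin{equation}\label{e:chain}
\tau(f(\gamma))=Df(\tau(\gamma))\ \cup \bigcup_{e\text{ in }\gamma}\tau(f(e)).
\end{equation}

\subsection{Train track (tt) maps \& Whitehead graphs}

For a graph map $g\from\G\to\G$, put $\tau_\infty(g)=\bigcup_{k\geq1}\tau(g^k)$. Then $g$ is a \emph{train track (tt) map} if $\tau_\infty(g)$ has no degenerate turn. It is a \emph{tt representative} of $\vphi\in\out$ if, in addition, all valences in $\G$ are $\geq3$ and $g$ induces $\vphi$ under some marking. The transition matrix $M(g)$ counts how often the image of each edge crosses each edge. It is \emph{Perron--Frobenius (PF)} if all of its large powers are positive. A \emph{periodic Nielsen path (PNP)} is a nontrivial immersed path that some positive power of $g$ preserves up to homotopy rel endpoints.

An outer automorphism is \emph{fully irreducible} if no conjugacy class of a nontrivial proper free factor is periodic under it. It is then \emph{ageometric} if it has a PNP-free tt representative.

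The \emph{local Whitehead graph} $\LW(g,v)$ has the directions at $v$ as vertices and the turns of $\tau_\infty(g)$ at $v$ as edges. The following is the Full Irreducibility Criterion \cite[Proposition 4.1]{Pfa15}, together with its standard converse \cite[Lemma 2.4, Proposition 4.1]{Kap14}.

\begin{prop}[\cite{Pfa15}, \cite{Kap14}]\label{p:FIC}
Suppose $g$ is a PNP-free tt representative of $\vphi\in\out$. Then $\vphi$ is fully irreducible if and only if $M(g)$ is PF and every $\LW(g,v)$ is connected.
\end{prop}

Suppose now that $g$ is a PNP-free tt representative of a fully irreducible $\vphi$. Let $p(v)$ be the number of $Dg$-periodic directions at $v$. The vertex $v$ is \emph{principal} if $p(v)\geq3$, and $g$ is \emph{fully singular} if every vertex is principal. Note that $g$ permutes the principal vertices.

For a principal $v$, the periodic directions span the \emph{stable Whitehead graph} $\SW(g,v)\subseteq\LW(g,v)$. It is connected, since a suitable power of $Dg$ retracts $\LW(g,v)$ onto it. The disjoint union of these graphs is the \emph{ideal Whitehead graph} $\IW(\vphi)$, which depends only on $\vphi$ \cite{HM11}. Hence so does the \emph{index}
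\[
i(\vphi)=\sum_{v\text{ principal}}\Bigl(1-\frac{p(v)}2\Bigr).
\]

\subsection{Lone axis outer automorphisms}

An ageometric fully irreducible $\vphi$ is \emph{lone axis} if $i(\vphi)=\frac32-r$ and no component of $\IW(\vphi)$ has a cut vertex. We use one fact about them, from \cite[Lemma 4.5]{MP16}.

\begin{prop}[\cite{MP16}]\label{p:noPNP}
No tt representative of a lone axis outer automorphism has a PNP.
\end{prop}

\subsection{Folds \& fold decompositions}

A \emph{fold} identifies initial segments of two distinct directions at a vertex. A \emph{(Stallings) fold decomposition} of a map is a factorization into folds followed by a homeomorphism. To \emph{subdivide} a fold is to perform it in two steps. Two decompositions of self-maps are \emph{partial-fold conjugate} if they agree up to a cyclic permutation and relabeling, after at most one fold is subdivided (see \cite{AHLP24}).

Suppose a graph map is a homotopy equivalence and its target has no valence-one vertex. Stallings \cite{Sta83} shows that it is a homeomorphism if it is locally injective. In general, once the domain is subdivided at the preimages of the vertices, the map factors into \emph{elementary folds}, each identifying two whole edges, followed by an isomorphism.

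Let $a,b$ be directions at a vertex of $\G$ with $b\neq a,\ol a$. Form $\G'$ by moving the initial endpoint of $a$ to the terminal vertex of $b$, keeping all edge names. The \emph{proper full fold (pff)} of $a$ over $b$ is the map $f\from\G\to\G'$ with $a\mapsto ba$ and $e\mapsto e$ for every other edge. It satisfies
\begin{equation}\label{e:pff}
Df(a)=b,\qquad Df(c)=c\ \text{ for all } c\neq a,\qquad \tau(f)=\bigl\{\{\ol b,a\}\bigr\}.
\end{equation}
A \emph{move} is a pff or a graph isomorphism. Moves are homotopy equivalences and are bijective on vertices. A \emph{pff decomposition} is a factorization into moves.

\subsection{Outer space $\os$}

The points of $\os$ are marked metric graphs of volume one. The \emph{Lipschitz distance} is $d(x,y)=\log\sup_\alpha \ell_y(\alpha)/\ell_x(\alpha)$, where $\ell_x(\alpha)$ is the length of the tight circuit in $x$ representing the nontrivial conjugacy class $\alpha$. A path is a \emph{geodesic} if $d(x,z)=d(x,y)+d(y,z)$ whenever $x,y,z$ occur along it in that order.

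\section{Lamination train track (ltt) structures \& their maps}

\subsection{Colorings \& least fixed points}

A \emph{coloring} of $\G$ is a pair $\mG=(P,T)$, where $P$ is any set of directions and $T$ is any set of turns, possibly degenerate. Directions in $P$ are \emph{purple} and the others are \emph{red}. The \emph{purple graph} has vertex set $P$, and its edges are the turns of $T$ with both directions in $P$. The graph $\LW(\mG,v)$ consists of all directions at $v$ and all turns of $T$ at $v$.

Order the colorings of $\G$ by declaring $(P,T)\leq(P',T')$ when $P\supseteq P'$ and $T\subseteq T'$. A graph map $f\from\G\to\G'$ pushes colorings forward by
\[
f\cdot(P,T)=\bigl(Df(P),\ Df(T)\cup\tau(f)\bigr).
\]
This operation preserves the order. Since $f$ is surjective, \eqref{e:chain} gives $\tau(h\circ f)=Dh(\tau(f))\cup\tau(h)$, and so
\begin{equation}\label{e:action}
(h\circ f)\cdot\mG=h\cdot(f\cdot\mG).
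\end{equation}
The \emph{ltt structure} of a graph map $g\from\G\to\G$ is the coloring
\[
\mG(g)=\bigl(\{Dg\text{-periodic directions}\},\ \tau_\infty(g)\bigr).
\]

\begin{lem}[Least fixed points]\label{l:fixed}\leavevmode
\begin{enumerate}[(a)]
\item For each graph map $g\from\G\to\G$, the least coloring fixed by $g$ is $\mG(g)$.
\item For graph maps $u\from\G\to\Delta$ and $w\from\Delta\to\G$, we have $u\cdot\mG(w\circ u)=\mG(u\circ w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The least of all colorings is $(\mD\G,\emptyset)$. Its iterates $g^k\cdot(\mD\G,\emptyset)=(\im Dg^k,\tau(g^k))$ therefore increase and stay below every fixed coloring. By finiteness they stabilize, and their final value is $\mG(g)$.

(b) By \eqref{e:action}, $u$ and $w$ give mutually inverse bijections between the colorings fixed by $w\circ u$ and those fixed by $u\circ w$. Both preserve the order, so they match the least elements.
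\end{proof}

\begin{lem}\label{l:circuit}
Suppose $g$ is a tt map and $M(g)$ is PF. Then some circuit $\gamma$ crosses every edge and has $\tau(\gamma)=\tau_\infty(g)$.
\end{lem}

\begin{proof}
For large $k$, the path $g^k(e)$ repeats an oriented edge, and so yields a circuit $\gamma_0$ with $\tau(\gamma_0)\subseteq\tau_\infty(g)$. For large $N$, the circuit $g^N(\gamma_0)$ crosses every edge and $\tau(g^N)=\tau_\infty(g)$. By \eqref{e:chain}, we may take $\gamma=g^{2N}(\gamma_0)$.
\end{proof}

\subsection{Definition of the automata}

Let $G$ be a finite simplicial graph whose components each have $\geq3$ vertices. A \emph{state} for $G$ is a coloring $\mG=(P,T)$ of a graph $\G$, with all valences $\geq3$ and edges labeled $e_1,e_2,\dots$, such that:
\begin{itemize}
\item[(S1)] no turn of $T$ is degenerate and the purple graph is isomorphic to $G$, and
\item[(S2)] each $\LW(\mG,v)$ is connected, and
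\item[(S3)] some red direction lies in exactly one turn of $T$, and
\item[(S4)] some bi-infinite edge path takes only turns of $T$ and takes each of them infinitely often.
\end{itemize}
Draw an arrow $\mG\xrightarrow{f}f\cdot\mG$ whenever $f$ is a move and both colorings are states. The \emph{fully singular pff automaton} $\mA(G)$ is the union of the strongly connected components of this finite directed graph.

Arrows preserve $|\mD\G|$ and $|P|$, hence the number of red directions. When no component of $G$ has a cut vertex, the \emph{lone axis automaton} $\mA_1(G)$ is the part of $\mA(G)$ where this number is one.

\begin{rk}
These are the automata of \cite{Pfa24}. The colored edges there are the turns of $T$ and the black edges are the edges of $\G$. Conditions (S1)--(S3) describe an abstract ltt structure with ideal Whitehead graph $G$, its index being determined by the number of red directions, and (S4) is birecurrence.

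A pff of $a$ over $b$ is called tt-friendly there if $\{a,b\}\notin T$ and $a,b$ are not both purple. By \eqref{e:pff}, (S1) forces both conditions for a pff between states. For such a fold, $Df(P)=P$ if $a$ is red, and otherwise $Df(P)=(P\setminus\{a\})\cup\{b\}$. So $f\cdot\mG$ agrees with the rules of \cite[\S8.2]{Pfa24}. We do not need the restrictions placed there on the number of vertices and components of $G$, so we omit them.
\end{rk}

\section{Pff train track automata}

\subsection{The automata encode the fully singular pff decompositions}

\begin{thm}\label{t:loops}
Suppose $\mG_0\xrightarrow{g_1}\cdots\xrightarrow{g_n}\mG_n=\mG_0$ is a loop in $\mA(G)$, and write $\mG_0=(P,T)$. Then $g=g_n\circ\cdots\circ g_1$ is a tt map and $\tau_\infty(g)\subseteq T$. Suppose further that
\begin{enumerate}
\item $g$ has no PNPs, and
\item each $\LW(g,v)$ is isomorphic to $\LW(\mG_0,v)$, and
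\item $M(g)$ is PF.
\end{enumerate}
Then $g$ represents an ageometric fully irreducible $\vphi\in\out$, and $g$ is fully singular if each vertex has $\geq3$ periodic directions.

If (1)--(3) hold and $\im Dg=P$, then $g$ is fully singular, $\IW(\vphi)\cong G$, and $\im Dg^k=P$ for all $k\geq1$.
\end{thm}

\begin{proof}
By \eqref{e:action}, $g$ fixes $\mG_0$. So $\mG(g)\leq\mG_0$ by Lemma \ref{l:fixed}(a). That is, $\tau_\infty(g)\subseteq T$ and each direction in $P$ is periodic. By (S1), $g$ is a tt map.

Assume (1)--(3). As $\LW(g,v)$ is a subgraph of the finite graph $\LW(\mG_0,v)$, (2) says that they are equal. So $\tau_\infty(g)=T$, and by (S2) Proposition \ref{p:FIC} applies. With $\geq3$ periodic directions at each vertex, $g$ is fully singular by definition.

Assume also that $\im Dg=P$. Periodic directions lie in each $\im Dg^k\subseteq\im Dg$, so $\im Dg^k=P$ and $\mG(g)=\mG_0$. Since $g$ is bijective on vertices, each vertex has a direction in $\im Dg=P$. The component of this direction in the purple graph supplies $\geq3$ periodic directions at that vertex. So $g$ is fully singular, and $\IW(\vphi)$ is the purple graph of $\mG_0$.
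\end{proof}

\begin{thm}\label{t:decomps}
Suppose $\G_0\xrightarrow{g_1}\cdots\xrightarrow{g_n}\G_n=\G_0$ is a pff decomposition of a fully singular tt representative $g$ of a fully irreducible $\vphi\in\out$. Let $f_k=g_k\circ\cdots\circ g_1\circ g_n\circ\cdots\circ g_{k+1}$ and $\mG_k=\mG(f_k)$. Then $\mG_0\xrightarrow{g_1}\cdots\xrightarrow{g_n}\mG_n=\mG_0$ is a loop in $\mA(\IW(\vphi))$.
\end{thm}

\begin{proof}
Lemma \ref{l:fixed}(b) gives $\mG_k=g_k\cdot\mG_{k-1}$. So we need only check that each $\mG_k=(P_k,T_k)$ is a state. By Proposition \ref{p:FIC}, $M(g)$ is PF and $\mG_0$ satisfies (S2).

(S1): A degenerate turn in $T_k$ would map to one in $T_n=\tau_\infty(g)$, so there is none. The surjections $Dg_k\from P_{k-1}\to P_k$ form a cycle of maps of finite sets, so they are bijections. They thus give a cycle of embeddings of the finite purple graphs, and these must be isomorphisms. The purple graph of $\mG_0$ is $\IW(\vphi)$ because $g$ is fully singular. Since moves are bijective on vertices, each vertex of $\G_k$ inherits $\geq3$ purple directions, and so has valence $\geq3$.

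(S2) and (S3): By \eqref{e:pff}, the pff of $a$ over $b$ changes the local Whitehead graphs by merging $a$ into $b$ and then attaching a new red vertex $a$ to $\ol b$ by a single edge. So a pff preserves (S2) and creates (S3). An isomorphism preserves both. The cycle contains a pff because $M(g)$ is PF, so every $\mG_k$ has both properties.

(S4): Take $\gamma$ as in Lemma \ref{l:circuit}. By \eqref{e:chain}, its image in $\G_k$ takes exactly the turns of $T_k$. Repeat this circuit periodically.
\end{proof}

\subsection{Paths in the automata \& geodesics in $\os$}

Consider a finite, infinite, or bi-infinite path in $\mA(G)$ with moves $g_k\from\G_{k-1}\to\G_k$. Mark one of the graphs and use the moves to mark the rest. Positive edge lengths $\ell_k$ on the graphs $\G_k$ are \emph{compatible} if
\[
\ell_{k-1}(e)=\ell_k(g_k(e))\quad\text{for all $k$ and all edges $e$.}
\]
This is exactly the condition for the folds to be performed isometrically. The pff of $a$ over $b$ is then carried out continuously, by identifying initial segments of length $t$ as $t$ runs from $0$ to the length of $b$. Rescaling to volume one gives the \emph{fold line} in $\os$.

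\begin{thm}\label{t:geodesic}
For any path in $\mA(G)$ and any compatible lengths, the fold line is a geodesic. Compatible lengths exist if the path has a last state. They also exist if for each $k$ there is an $m>k$ such that $g_m\circ\cdots\circ g_{k+1}$ maps every edge over every edge.
\end{thm}

\begin{proof}
Fix $k$. The path in (S4) repeats an oriented edge, so $\G_k$ has a circuit $\gamma$ taking only turns of the state $\mG_k$. By \eqref{e:chain} and (S1), its image in each later $\G_m$ is tight. So it stays tight, and keeps its length, at all stages after $\G_k$. Folding lengthens no circuit. Hence, if $X$ and then $Y$ are two such stages, with rescalings $x$ and $y$, we have $d(x,y)=\log\vol X-\log\vol Y$. This is additive, and $k$ was arbitrary.

Lengths on $\G_m$ pull back to compatible lengths on all earlier graphs, which proves the second claim. For the third, pull back some lengths from $\G_m$, scale them so that $\G_0$ has volume one, and let $m\to\infty$. For each $k\geq0$ the lengths on $\G_k$ are at most one. A diagonal subsequence therefore converges to nonnegative $\ell_k$ satisfying the compatibility equations. Since $\ell_0\neq0$, no $\ell_m$ vanishes identically, and the hypothesis then makes each $\ell_k$ positive. Finally, pull back to $k<0$.
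\end{proof}

The next example shows that some hypothesis on a bi-infinite path is needed. It is not used in the proofs.

\begin{ex}\label{e:nogeodesic}
Let $\G$ be the rose with petals $a,b,c$. For $z\in\{b,c\}$, let $\mG_z$ be the coloring whose only red direction is $a$ and whose turns are $\{\ol z,a\}$ and all nondegenerate turns between purple directions. Conditions (S1)--(S3) hold with $G$ the complete graph $K_5$. The paths $zaz$ and $\ol z\,\ol a\,\ol z$ take only turns of $\mG_z$, as do all tight paths in $b$ and $c$. So any oriented edge leads to any other using such turns, and (S4) follows.

By \eqref{e:pff}, the pff of $a$ over $z$ sends both $\mG_b$ and $\mG_c$ to $\mG_z$. Folding $a$ alternately over $b$ and over $c$ is thus a bi-infinite path in $\mA(K_5)$. After $2k$ folds we have $a\mapsto(bc)^ka$, with $b$ and $c$ fixed. There are no compatible lengths, as they would satisfy $\ell_0(a)>k\,\ell_0(bc)$ for all $k$.

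More strongly, choose any points $x_k$ in the open simplices of the marked roses $\G_{2k}$. We claim that $x_0,x_3,x_k$ do not lie in order on a geodesic when $k$ is large. We use two facts from \cite[\S3]{FM11}. The maximal stretch $e^{d(x,y)}$ is the Lipschitz constant of some marking-preserving map $x\to y$. When $x$ is a rose, it is attained by a circuit crossing one or two petals, once each.

Let $\epsilon$ be the least edge length in $x_0$ and $x_3$, fix $k>3+1/\epsilon$, and let $L$ be the length of $bc$ in $x_k$. For $j\in\{0,3\}$, the petal $a$ of $x_j$ is stretched in $x_k$ by more than $(k-3)L>L/\epsilon$. A circuit crossing only $b$ and $c$, each at most once, is stretched by at most $L/\epsilon$, so not maximally.

Hence some circuit $\alpha$ that is maximally stretched from $x_0$ to $x_k$ crosses $a$ once and has at most one other edge. Up to orientation, its tight representative in $x_3$ contains $bcbc$. If $d(x_0,x_k)=d(x_0,x_3)+d(x_3,x_k)$, then $\alpha$ is also maximally stretched from $x_3$ to $x_k$. A marking-preserving map $x_3\to x_k$ with Lipschitz constant $e^{d(x_3,x_k)}$ must then stretch all of $\alpha$ by this factor, without backtracking. It therefore does the same to the circuit $bc$. This is a contradiction, since $bc$ is not maximally stretched.
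\end{ex}

\section{Lone axis train track automata}

\subsection{Folding a lone axis representative}

We say a map \emph{collapses} a nondegenerate turn if it sends that turn to a degenerate one. Points interior to edges are regarded as having two directions. Recall that each graph of rank $r$ satisfies
\begin{equation}\label{e:euler}
\sum_x(\val(x)-2)=2r-2.
\end{equation}

\begin{lem}\label{l:count}
Suppose $g\from\G\to\G$ is a tt representative of a lone axis $\vphi$, and $g=w\circ u$, where $u\from\G\to\Delta$ is a possibly empty composition of folds. Then $w$ collapses at most one turn. If it collapses one at a vertex of valence $\geq4$, then the points of $\Delta$ of valence $\neq2$ are exactly the $u$-images of the principal vertices.
\end{lem}

\begin{proof}
By Proposition \ref{p:noPNP}, $g$ is PNP-free. At each $y\in\G$, the map $Dg$ takes at least two values. This is clear inside an edge, and at a vertex it holds because the connected graph $\LW(g,y)$ has an edge. At a principal vertex, $Dg$ takes at least $p(y)$ values.

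For $x\in\Delta$, let $\nu(x)$ be the number of values of $Dw$ on the directions at $x$. Since $Dg=Dw\circ Du$ and $u$ is onto, $\nu\geq2$ everywhere, and $\nu(u(y))\geq p(y)$ for principal $y$. Also $u$ is injective on principal vertices, because $g$ is. So
\begin{equation}\label{e:count}
\sum_{x\in\Delta}(\nu(x)-2)\ \geq\sum_{y\text{ principal}}(p(y)-2)=-2i(\vphi)=2r-3.
\end{equation}
Folds are $\pi_1$-surjective and $g$ is $\pi_1$-injective, so $\Delta$ has rank $r$. Subtracting \eqref{e:count} from \eqref{e:euler} gives $\sum_x(\val(x)-\nu(x))\leq1$, which is the first claim.

If a turn at $x_0$ is collapsed, then \eqref{e:count} is an equality. So $\nu(x)\geq3$ exactly at the images of the principal vertices. Moreover, $\nu(x_0)=\val(x_0)-1$ and $\nu=\val$ elsewhere. When $\val(x_0)\geq4$, the conditions $\nu(x)\geq3$ and $\val(x)\neq2$ are therefore equivalent.
\end{proof}

Any two fold decompositions of $g$ can be refined into elementary folds over a common subdivision of the target. By Lemma \ref{l:count}, only one such fold is available at each step. So \emph{the fold decomposition of $g$ is unique up to subdividing folds.}

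\begin{lem}\label{l:pff}
Each fully singular tt representative $g$ of a lone axis $\vphi$ has a pff decomposition.
\end{lem}

\begin{proof}
Write $g=w\circ u$, where $w$ is a graph map and $u$ is a composition of as many pffs as possible. A maximum exists because factoring off a pff lowers the total number of edges in the paths $w(e)$. These paths are tight, and $w$ is a homotopy equivalence that is bijective on vertices, since $g$ and $u$ are. If $w$ collapses no turn, then it is an isomorphism and we are done. Otherwise, by Lemma \ref{l:count}, it collapses exactly one turn $\{a,b\}$. We rule out each of the three possibilities.

If one of $w(a),w(b)$ is a proper initial subpath of the other, then $b\neq\ol a$ and $w$ factors through a further pff, contrary to the choice of $u$.

If $w(a)=w(b)$, then $a$ and $b$ end at the same vertex, and $w$ kills the essential loop $a\ol b$.

In the remaining case, fold the maximal initial segments of $a$ and $b$ with the same image. This creates a new trivalent vertex. The induced map on the folded graph is locally injective there by maximality, and elsewhere because $w$ collapsed only $\{a,b\}$. So it is a homeomorphism. But it sends the new vertex to a vertex, and each vertex is already the image of an old one.
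\end{proof}

\subsection{The lone axis automata encode every tt representative}

\begin{thm}\label{t:LAloops}
Suppose $g$ is the composition of a loop in $\mA_1(G)$ based at $(P,T)$. Then $g$ is a tt map. If $g$ has no PNPs, $\tau_\infty(g)=T$, and $M(g)$ is PF, then $g$ is a fully singular tt representative of a lone axis $\vphi\in\out$ with $\IW(\vphi)\cong G$, and $\im Dg^k=P$ for all $k\geq1$.
\end{thm}

\begin{proof}
The first claim is part of Theorem \ref{t:loops}. If $M(g)$ is PF, then the loop contains a pff, so $Dg$ is not a bijection. Since $Dg(P)=P$ and only one direction is red, $\im Dg=P$. Theorem \ref{t:loops} now gives everything but the value of the index. By \eqref{e:euler}, $\sum_v(p(v)-2)=(2r-2)-1$, and so $i(\vphi)=\frac32-r$.
\end{proof}

\begin{thm}\label{t:LAdecomps}
Suppose $g\from\G\to\G$ is any tt representative of a lone axis $\vphi\in\out$. Then the fold decomposition of $g$ is partial-fold conjugate to a pff decomposition that determines a loop in $\mA_1(\IW(\vphi))$.
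\end{thm}

\begin{proof}
Subdivide $\G$ at the $g$-preimages of its vertices and factor $g$ into elementary folds. We claim that some fold occurs at a vertex of valence $\geq4$. Since $\nu\geq2$ in the proof of Lemma \ref{l:count}, the alternative is that they all occur at trivalent vertices.

Take $\gamma$ as in Lemma \ref{l:circuit}. Its image stays tight while the folds are performed over and over. Call the number of times this image crosses an edge the \emph{weight} of the edge. An elementary fold of $a$ and $b$ replaces their two weights by the sum. At a trivalent vertex with third direction $c$, the circuit takes only the turns $\{a,c\}$ and $\{b,c\}$, so this sum is the weight of $c$. Such a fold leaves the largest weight unchanged. But the length of $g^k(\gamma)$ tends to infinity because $M(g)$ is PF. This proves the claim.

Write $g=w\circ u$, where $u\from\G\to\Delta$ consists of the folds preceding one at a vertex of valence $\geq4$, and let $h=u\circ w$. By Lemma \ref{l:fixed}(b),
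\[
w\cdot\mG(h)=\mG(g)\qquad\text{and}\qquad u\cdot\mG(g)=\mG(h).
\]
The first equation shows that $h$ is a tt map. The second shows that $\tau_\infty(h)$ has a turn at every vertex of $\Delta$, so all powers of $h$ are locally injective at the bivalent vertices. By Lemma \ref{l:count}, the other vertices are the images $u(y)$ of the principal vertices $y$ of $g$. They are permuted by $h$, since $h\circ u=u\circ g$. Each has $\geq3$ periodic directions, since $Du$ sends the periodic directions of $g$ injectively to those of $h$.

Erase the bivalent vertices and mark $\Delta$ using $u$. Then $h$ is a tt representative of $\vphi$. It is PNP-free by Proposition \ref{p:noPNP}, and hence fully singular. By Lemma \ref{l:pff} and Theorem \ref{t:decomps}, $h$ has a pff decomposition that determines a loop in $\mA(\IW(\vphi))$. By \eqref{e:euler}, the state $\mG(h)$ has $(2r-2)-(2r-3)=1$ red direction, so the loop lies in $\mA_1(\IW(\vphi))$.

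Finally, the folds of $w$ followed by those of $u$ also decompose $h$. By uniqueness, $w$ is an initial portion of the pff decomposition, possibly ending inside a fold, and $u$ is the rest. Exchanging the two portions gives the fold decomposition of $g=w\circ u$.
\end{proof}

\end{document}
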